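\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\tX}{\tilde X}
\newcommand{\hK}{\hat K}

\begin{document}

\title{\bf A weighted Poincar\'e inequality\\ and the best variance constant\\ for intermittent interval maps}
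\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For interval maps behaving like $x+2^\alpha x^{1+\alpha}$ near $0$, with any $0<\alpha<1$, we bound the variance and the moments of an observable of $n$ variables by its slopes along the orbit, rather than by its Lipschitz constants. For $\alpha<1/2$ this is a Poincar\'e inequality with weight $x^{-\alpha}$, and both the weight and the range are optimal. For the Liverani--Saussol--Vaienti map we also show that linear observables have the largest variance among those with given Lipschitz constants, which identifies the best constant in the Devroye inequality. We give applications to convex observables, shadowing and singular values.

\bigskip

\noindent{\bf key-words}: variance, Efron--Stein inequality, weighted Poincar\'e inequality, convex observable, coupling, associated random variables.
\end{abstract}

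\tableofcontents

\section{Introduction}

A concentration inequality controls the fluctuations of $K(x,Tx,\ldots,T^{n-1}x)$ for a whole class of functions $K$ at once, with no need for an additive structure. The basic example is the Devroye inequality
\begin{equation}\label{dev}
\Var K(x,Tx,\ldots,T^{n-1}x)\le D\sum_{j}\Lip_j(K)^2,
\end{equation}
where $x$ is drawn from an invariant measure $\mu$ and $\Lip_j(K)$ is the Lipschitz constant of $K$ in its $j$th variable.

For maps with an indifferent fixed point of order $1+\alpha$, Chazottes, Collet, Redig and Verbitskiy \cite{CCRV} proved \eqref{dev} when $\alpha<4-\sqrt{15}$. Chazottes and Gou\"ezel \cite{CG} reached the full range $\alpha<1/2$ and controlled higher moments. Gou\"ezel and Melbourne \cite{GM} obtained moment bounds of optimal order for every $\alpha<1$. Dedecker, Gou\"ezel and Merlev\`ede \cite{DGM} added a Fuk--Nagaev inequality, and Korepanov and Lepp\"anen \cite{KL} treated nonstationary compositions. In all these results $K$ enters through the numbers $\Lip_j(K)$, and the best constant is not identified.

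The use of $\Lip_j(K)$ can be very wasteful, because each of these numbers is a separate supremum over all configurations. The largest singular value of a matrix with $n$ entries has $\sum_j\Lip_j(K)^2=n$, although its gradient has norm at most $1$. For independent variables, the Efron--Stein inequality and Talagrand's inequalities avoid this loss: only the slopes of $K$ at the observed sample matter \cite{Tal,BLM}. The extensions to dependent variables in \cite{Mar,Sam,Pau} require uniform mixing or a Dobrushin condition, and do not apply to intermittent maps.

We prove an inequality of this kind for every $\alpha\in(0,1)$ (Theorem \ref{main}). When $\alpha<1/2$ and $K$ is convex, it gives
\begin{equation}\label{intro}
\Var K\le D\sum_j\int (T^jx)^{-\alpha}\,\big|\partial_jK(x,\ldots,T^{n-1}x)\big|^2\,d\mu(x).
\end{equation}
The general statement covers componentwise Lipschitz observables too. It contains \eqref{dev}, since $x^{-\alpha}$ is $\mu$-integrable exactly when $\alpha<1/2$. The weight cannot be lowered. For $\alpha\ge1/2$ a nonlocal term is needed, and we find its exact order. For the Liverani--Saussol--Vaienti (LSV) map we moreover solve the extremal problem behind \eqref{dev}: the best $D$ is the asymptotic variance of the observable $x\mapsto x$ (Theorem \ref{exact}). We do not determine the best constant for other maps, nor in \eqref{intro}.

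As in \cite{CG}, we use a reverse martingale which moves only at returns to the expanding region, and we couple orbits by the cone method of \cite{You,KKM}. The uniform bounds on increments used in \cite{CG,GM} are not available when slopes depend on the orbit. We bound each increment instead by an expression involving a second, independent orbit, in such a way that these expressions can be summed pathwise. A discrete Hardy inequality then gives the weight $x^{-\alpha}$ without logarithmic loss; see \cite{BL} for weighted Poincar\'e inequalities for heavy-tailed laws. The best constant comes from a separate argument: we show that LSV orbits are positively associated and apply an inequality of Newman \cite{New}.

Section \ref{defs} describes the maps, Section \ref{results} states the results and Section \ref{appl} gives applications. The proofs occupy Sections \ref{proof}, \ref{proofexact} and \ref{lower}.

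\section{The map and its properties}\label{defs}

\subsection{The map and the invariant measure}

Fix $0<\alpha<1$ and put $\beta=1/\alpha$ and $Y=[1/2,1]$. Let $T(x)=x+2^\alpha x^{1+\alpha}$ on $[0,1/2)$, and let $T|_Y$ be a $C^2$ diffeomorphism onto $[0,1]$ with $|T'|>1$. The LSV map is the case $T|_Y(x)=2x-1$. The left inverse branch $v_0$ is $1$-Lipschitz, and the right inverse branch $v_1$ is $\lambda$-Lipschitz for some $\lambda<1$. We discard the countably many points whose orbit meets $\{0,1/2,1\}$. The letters $C,c$ denote positive constants independent of $n$ and $K$, and $\asymp$ means equality up to such constants.

Let $I_\ell=v_0^\ell(Y)$ for $\ell\ge0$, and $\psi_a=v_1\circ v_0^{a-1}:Y\to Y$ for $a\ge1$. We use the following classical facts \cite{LSV,You,Hu}. There is an invariant probability measure $d\mu=h\,dx$, and it is exact. The density $h$ is continuous on $(0,1]$ and Lipschitz on $Y$, and $h(x)\asymp x^{-\alpha}$. On $I_\ell$ one has $x\asymp(\ell+1)^{-\beta}$, and $\mu(I_\ell)\asymp(\ell+1)^{-\beta}$. Finally, $|\psi_a'|\asymp a^{-1-\beta}$ and the functions $\log|\psi_a'|$ are uniformly Lipschitz on $Y$.

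Put
\[
\gamma_m=(1+m)^{1-\beta},\qquad \Cov_u(m)=\int u\cdot u\circ T^m\,d\mu-\Big(\int u\,d\mu\Big)^2 .
\]
For one lower bound we also need \cite[Theorem 1.3]{Gou}: if $u$ is Lipschitz, vanishes outside $Y$ and has nonzero mean, then
\begin{equation}\label{gouezel}
\Cov_u(m)\asymp\gamma_m\quad\text{for all large }m.
\end{equation}

\subsection{Phases and sojourns}

A \emph{return} of an orbit $(x_j)_{j\in\Z}$ is a time $j$ with $x_j\in Y$. A \emph{phase} is an interval of integers $[r,r')$ between two consecutive returns. Let $\Lambda_m=\bigcup_{2^m\le\ell<2^{m+1}}I_\ell$ for $m\ge0$. A \emph{sojourn} is either a singleton formed by a return, or a maximal interval of times spent in a single $\Lambda_m$. Thus sojourns cut each phase into pieces on which the distance to $0$ is roughly constant. The sojourn $B$ containing $j$ satisfies
\begin{equation}\label{length}
|B|\le Cx_j^{-\alpha}.
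\end{equation}

The partitions of $\{0,\ldots,n-1\}$ induced by the phases and by the sojourns depend only on $x=x_0$. We call them $\cP(x)$ and $\cS(x)$. If $i<j$ are in the same phase, then $x_{i+1}\in\bigcup_{\ell\ge j-i}I_\ell$. Hence
\begin{equation}\label{samephase}
\mu(i\text{ and }j\text{ are in the same phase})\le C\gamma_{|i-j|}.
\end{equation}

\subsection{The backward chain}

Let $X=(X_j)_{j\in\Z}$ be the stationary process with $X_0\sim\mu$ and $X_{j+1}=TX_j$. Given $X_k=z\in Y$, the previous return is $k-a$ with probability
\[
g_a(z)=\frac{h(\psi_az)\,|\psi_a'(z)|}{h(z)} .
\]
In that case $X_{k-a}=\psi_az$, and $X_{k-i}=v_0^iz\in I_i$ for $0\le i<a$. The facts above give
\begin{equation}\label{g}
g_a(z)\asymp a^{-1-\beta},\qquad |\log g_a(z)-\log g_a(z')|\le C|z-z'|.
\end{equation}

We call \emph{gaps} the lengths $a_1,a_2,\ldots$ of the successive phases preceding $k$. Their law $P_z$ on $\N^\N$ gives the mass $\prod_{i\le m}g_{a_i}(z_{i-1})$ to $(a_1,\ldots,a_m)$, where $z_0=z$ and $z_i=\psi_{a_i}z_{i-1}$. The gaps and $z$ determine the whole orbit. Its law $\PP_{k,z}$ is the conditional law of $X$ given $X_k=z$, and
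\begin{equation}\label{onestep}
\PP_{k,z}=\sum_{a\ge1}g_a(z)\,\PP_{k-a,\psi_az}.
\end{equation}

Since $|z_i-z_i'|\le\lambda^i$ along a common gap sequence, \eqref{g} yields
\begin{equation}\label{density}
\log\frac{dP_z}{dP_{z'}}=\sum_{i\ge1}\log\frac{g_{a_i}(z_{i-1})}{g_{a_i}(z'_{i-1})},
\end{equation}
where the $i$th term is $O(\lambda^i)$ and depends only on $a_1,\ldots,a_i$. Consequently there are $C,\kappa>0$ such that, for all $z,z'\in Y$ and $j\le k$,
\begin{equation}\label{compare}
P_z\le CP_{z'},\qquad \PP_{k,z}(X_j\in Y)\ge\kappa .
\end{equation}
The second bound follows from the first. Indeed, $\mu(Y\cap T^{-m}Y)$ is positive for every $m$, because $g_1>0$, and it tends to $\mu(Y)^2$.

\section{Variance inequality}\label{results}

Let $K:[0,1]^n\to\R$ be measurable, with variables numbered from $0$ to $n-1$. Put $\hK(x)=K(x,Tx,\ldots,T^{n-1}x)$. We say that $\mu$-integrable functions $c_j:[0,1]\to[0,\infty)$ are \emph{slopes} of $K$ if
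\begin{equation}\label{slope}
\hK(x)-\hK(y)\le\sum_{j=0}^{n-1}c_j(x)\,|T^jx-T^jy|\qquad\text{for all }x,y.
\end{equation}
Then $\hK$ is integrable. For a set $B$ of times we write $c(B)=\sum_{j\in B}c_j(x)$.

One-sided conditions of this type are familiar for product measures \cite{Tal,BLM}. For componentwise Lipschitz $K$ one can take $c_j=\Lip_j(K)$. For convex $K$ one can take the absolute values of the coordinates of a subgradient at $(x,\ldots,T^{n-1}x)$. For a maximum of componentwise Lipschitz functions, one can take the Lipschitz constants of the function that attains the maximum there.

\begin{theorem}\label{main}
For every $\alpha\in(0,1)$ there is $D=D(T)$ such that, for all $n$ and all $K$ with slopes $(c_j)$,
\begin{equation}\label{mainineq}
\Var\hK\le D\int\Big(\sum_{B\in\cS(x)}c(B)^2+\sum_{i,j}\gamma_{|i-j|}\,c_i(x)c_j(x)\Big)d\mu(x).
\end{equation}
If $\alpha<1/2$, then also
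\begin{equation}\label{poincare}
\Var\hK\le D\sum_{j=0}^{n-1}\int (T^jx)^{-\alpha}\,c_j(x)^2\,d\mu(x).
\end{equation}
\end{theorem}

For constant slopes $L_j$, \eqref{samephase} turns \eqref{mainineq} into $\Var\hK\le C\sum_{i,j}\gamma_{|i-j|}L_iL_j$. With $L_j=1$ this gives back the orders $n$, $n\log n$ and $n^{3-1/\alpha}$ of \cite{GM}, for $\alpha<1/2$, $\alpha=1/2$ and $\alpha>1/2$ respectively.

Other moments are best expressed with two orbits. Call $\Phi:[0,\infty)\to[0,\infty)$ \emph{moderate} if it is convex, $\Phi(0)=0$, and $\Phi(2s)\le C_\Phi\Phi(s)$ for all $s$ and some $C_\Phi$. Let $\cB(x,y)$ be the disjoint union of $\cS(x)$ and $\cP(y)$. In the next statement, slopes are always evaluated at $x$.

\begin{theorem}\label{moments}
Let $\alpha\in(0,1)$ and let $\Psi$ be moderate. There is $D=D(T,\Psi)$ such that, for all $n$ and all $K$ with slopes $(c_j)$,
\begin{equation}\label{bdg}
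\int\Psi\Big(\big|\hK-\textstyle\int\hK\,d\mu\big|^2\Big)d\mu\le D\displaystyle\iint\Psi\Big(\sum_{B\in\cB(x,y)}c(B)^2\Big)d\mu(x)\,d\mu(y).
\end{equation}
Moreover, $\int|\hK-\int\hK\,d\mu|^q\,d\mu\le C\iint\sum_{B\in\cB(x,y)}c(B)^q\,d\mu(x)\,d\mu(y)$ for $1\le q\le2$.
\end{theorem}

Theorem \ref{main} is sharp in the following sense, already for convex observables.

\begin{theorem}\label{sharp}
Let $w\ge0$ be measurable and locally bounded on $(0,1]$.
\begin{enumerate}
\item[(a)] If $\alpha<1/2$ and $w(x)=o(x^{-\alpha})$ at $0$, then \eqref{poincare} with the weight $w(T^jx)$ in place of $(T^jx)^{-\alpha}$ fails for every $D$.
\item[(b)] If $\alpha\ge1/2$, then \eqref{poincare} fails for every such weight $w$. Also, \eqref{mainineq} fails if $\gamma_m$ is replaced by a sequence which is $o(\gamma_m)$.
\item[(c)] For every $\alpha$, \eqref{mainineq} fails if the sum over sojourns is removed.
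\end{enumerate}
\end{theorem}

\begin{remark}\rm
It would not be enough to assume \eqref{slope} for changes of one variable at a time, starting from an orbit segment. The median of $T^2z_0$, $Tz_1$ and $z_2$ is unaffected by such changes, yet it equals $T^2x$ along the orbit.
\end{remark}

We turn to the best constant. A random vector is \emph{associated} if any two coordinatewise nondecreasing, square-integrable functions of it have nonnegative covariance.

\begin{theorem}\label{exact}
Let $T$ be the LSV map, with any $\alpha\in(0,1)$. Under $\mu$, the vector $(x,Tx,\ldots,T^{n-1}x)$ is associated. Let $\phi_0,\ldots,\phi_{n-1}\in L^2(\mu)$ be nondecreasing, and suppose that changing the $j$th variable from $z$ to $z'$ changes $K$ by at most $|\phi_j(z)-\phi_j(z')|$. Then
\begin{equation}\label{extremal}
\Var\hK\le\Var\Big(\sum_j\phi_j\circ T^j\Big).
\end{equation}
In particular, among the observables with $\Lip_j(K)\le L_j$, the function $\sum_jL_jz_j$ has the largest variance. The smallest $D$ for which \eqref{dev} holds for all $n$ and $K$ is
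\[
\sigma^2=\Cov_{\rm id}(0)+2\sum_{m\ge1}\Cov_{\rm id}(m),\qquad {\rm id}(x)=x,
\]
and it is finite if and only if $\alpha<1/2$.
\end{theorem}

\begin{remark}\rm
Inequality \eqref{extremal} is not a general feature of expanding maps. For the tent map, $K=|z_0-1/2|-z_1$ has variance $3/16$, while $z_0+z_1$ has variance $1/6$.
\end{remark}

\section{Some applications}\label{appl}

\subsection{Convex observables}

The next result applies to every convex $K:\R^n\to\R$ which is $1$-Lipschitz for the Euclidean norm. For such $K$ the right side of \eqref{dev} can be of order $n$.

\begin{theorem}\label{convex}
Let $\alpha\in(0,1)$. If $K$ has slopes with $\sum_jc_j(x)^2\le1$ for all $x$, then
\[
\Var\hK\le Cn^\alpha,\qquad \mu\Big(\big|\hK-\textstyle\int\hK\,d\mu\big|\ge t\Big)\le Cn\,t^{-2/\alpha}\quad(t>0).
\]
Both bounds are attained, up to constants, by convex $1$-Lipschitz functions: the first for all large $n$, and the second for each $t\in[Cn^{\alpha/2},c\sqrt n]$.
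\end{theorem}

\begin{proof}
Let $M(x)$ be the largest size of an element of $\cP(x)$. By the Cauchy--Schwarz inequality,
\[
\sum_{B\in\cB(x,y)}c(B)^2\le M(x)+M(y).
\]
Let $1\le s<n$. If $M>s$, then either a phase longer than $s$ starts in $[0,n)$, or $0$ and $\lfloor s\rfloor$ are in the same phase. By \eqref{g} and \eqref{samephase},
\[
\mu(M>s)\le Cns^{-\beta}+Cs^{1-\beta}\le Cns^{-\beta}.
\]
The last bound is trivial for the other values of $s>0$. Thus $\int M\,d\mu\le Cn^\alpha$, and \eqref{bdg} with $\Psi(u)=u$ bounds the variance.

Next let $\Psi(u)=u^{\beta+1}$ on $[0,1]$, continued by its tangent line on $[1,\infty)$. Apply \eqref{bdg} to $K/t$. The deviation probability is at most
\[
C\int\Psi(M/t^2)\,d\mu\le Cnt^{-2\beta}\int_0^\infty\Psi'(u)\,u^{-\beta}\,du,
\]
and the last integral is finite because $\beta>1$. Optimality is proved in Section \ref{lower}.
\end{proof}

\subsection{Shadowing with adapted weights}

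In \cite{CCRV} one shadows the orbit of $x$ by an orbit starting in a set $A$, with all times weighted equally. We can let the weights be chosen after seeing $x$, as in Talagrand's convex distance. Put
\[
\mathcal Z_A(x)=\sup_{w_j\ge0,\ \sum w_j^2\le1}\ \inf_{y\in A}\ \sum_{j=0}^{n-1}w_j|T^jx-T^jy|.
\]

\begin{theorem}
For $\alpha\in(0,1)$, every nonempty measurable $A$ and every $t>0$,
\[
\min\{\mu(A),\ \mu(\mathcal Z_A\ge t)\}\le Cn\,t^{-2/\alpha}.
\]
\end{theorem}

\begin{proof}
A measurable choice of maximizing weights gives slopes for $\mathcal Z_A$, so Theorem \ref{convex} applies. Since $\mathcal Z_A$ vanishes on $A$, it differs from its mean by at least $t/2$ either on all of $A$ or on all of $\{\mathcal Z_A\ge t\}$.
\end{proof}

\subsection{Dimension-free bounds and singular values}

The factor $n^\alpha$ disappears for observables which are flat enough at the fixed point.

\begin{theorem}
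Let $\alpha<1/2$. Let $u$ be $C^1$ with $0\le u'(x)\le x^{\alpha/2}$. Let $G:\R^n\to\R$ be convex, $1$-Lipschitz for the Euclidean norm and nondecreasing in each variable. Then
\[
\Var G\big(u(x),\ldots,u(T^{n-1}x)\big)\le D,
\]
with $D$ independent of $n$, $u$ and $G$.
\end{theorem}

\begin{proof}
One has $u(x)-u(y)\le x^{\alpha/2}|x-y|$. A subgradient $(w_j)$ of $G$ satisfies $w_j\ge0$ and $\sum w_j^2\le1$. Apply \eqref{poincare} with $c_j=w_j\,(T^jx)^{\alpha/2}$.
\end{proof}

For example, arrange the numbers $(T^jx)^2$, $0\le j<n$, in a rectangular matrix in any fixed way. Its largest singular value is the maximum of its bilinear form over nonnegative unit vectors. Its variance is therefore bounded independently of the size of the matrix.

\section{Proof of Theorems \ref{main} and \ref{moments}}\label{proof}

\subsection{Telescoping along the returns}

Let $\tX$ be an independent copy of $X$. Put $Z=\hK(X_0)$ and $c_j=c_j(X_0)$, with $c_j=0$ for $j\notin[0,n)$. Let $\cB$ be the disjoint union of the family of sojourns of $X$ and the family of phases of $\tX$. A \emph{common return} is a return of both orbits. Let $N(j,k)$ be the number of common returns $i$ with $j<i<k$, and put $N(B,k)=N(\max B,k)$. We keep this notation when $X$ and $\tX$ have other laws.

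Let $\tau(k)$ be the last return of $X$ strictly before $k$, and define $\tilde\tau(k)$ likewise for $\tX$. The $\sigma$-fields $\cG_k=\sigma(\tau(k),X_{\tau(k)})$ decrease with $k$, and $Z$ is $\cG_1$-measurable. On $\{\tau(k)\ge m\}$ we have $\E(Z|\cG_k)=\E(\E(Z|X_m)|\cG_k)$. Since $\tau(k)\to\infty$ and $T$ is exact, $\E(Z|\cG_k)\to\E Z$ in $L^1$. Hence
\[
Z-\E Z=\sum_{k\ge1}V_k,\qquad V_k=\E(Z|\cG_k)-\E(Z|\cG_{k+1}).
\]

If $X_k\notin Y$, then $\tau(k)=\tau(k+1)$ and $V_k=0$. If $X_k=z\in Y$, then the only new information in $\cG_k$ is the gap $a=k-\tau(k)$, whose conditional law is $(g_a(z))_{a\ge1}$. In that case
\begin{equation}\label{Vk}
V_k=f(a)-\sum_bg_b(z)f(b),\qquad\text{where } f(a)=\E_{k-a,\psi_az}Z .
\end{equation}

The main step is the following estimate.

\begin{proposition}\label{key}
There is $\theta\in(0,1)$ with the following property. For a moderate $\Phi$, put
\[
W_k=\sum_{B\in\cB:\ \max B<k}\theta^{N(B,k)}\,\Phi(c(B)).
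\]
Then, with $C$ depending only on $T$ and $C_\Phi$,
\[
\E\big(\Phi(|V_k|)\,\big|\,\cG_{k+1}\big)\le C\,\E\big(\one_{\{X_k\in Y,\,\tX_k\in Y\}}W_k\,\big|\,\cG_{k+1}\big).
\]
\end{proposition}

\subsection{Coupling and covering}

In the next two lemmas $(X,\tX)$ has law $\PP_{s,z}\otimes\PP_{\tilde s,\tilde z}$, and $t=\min(s,\tilde s)$. The constants do not depend on $s,\tilde s,z,\tilde z$.

\begin{lemma}\label{coupling}
There is $\theta\in(0,1)$ such that, on an enlarged probability space, one can find $X'$ with law $\PP_{\tilde s,\tilde z}$, equal to $\tX$ at all times $j\ge t$, and satisfying
\[
\E\big(|X_j-X_j'|\ \big|\ X,\tX\big)\le C\theta^{N(j,t)}\qquad(j<t).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{marks} of the appendix independently to the two gap sequences. Call the return $s-a_1-\cdots-a_i$ marked if $e_i=1$, and likewise for $\tX$. Let $\zeta$ be the largest time before $t$ which is a marked return of both orbits. Define $X'$ to follow $\tX$ at times $j\ge\zeta$, and to use the gaps of $X$ before $\zeta$. If there is no such time, put $X'=\tX$.

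The event that $\zeta$ exists is a countable disjoint union of events which prescribe the gaps and marks of both orbits down to $\zeta$. Given any one of these events, both remaining gap sequences have the same law $P_*$. So $X'$ has the law of $\tX$.

Put $N=N(j,t)$. Given $X$ and $\tX$, Lemma \ref{marks}(i) shows that the first $\lfloor N/2\rfloor$ common returns before $t$, counted backwards, all fail to be doubly marked with probability at most $(1-\delta^2)^{\lfloor N/2\rfloor}$. If one of them is doubly marked, then $X_j$ and $X_j'$ are obtained from $X_\zeta$ and $X_\zeta'$ by the same inverse branches, with $v_1$ used at least $N/2$ times. Then $|X_j-X_j'|\le\lambda^{N/2}$.
\end{proof}

We fix this $\theta$ from now on.

\begin{lemma}\label{cover}
There is a random family $\cU\subset\cB$ which covers $(-\infty,t)$, consists of sojourns of $X$ before $s$ and phases of $\tX$ before $\tilde s$, and satisfies
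\[
\E\sum_{B\in\cU}\theta^{N(B,t)}\le C .
\]
\end{lemma}

\begin{proof}
Put $t_0=t$ and $t_{m+1}=\min(\tau(t_m),\tilde\tau(t_m))$. The interval $[t_{m+1},t_m)$ is an initial part of a phase of one of the two orbits. If it is an initial part of a phase of $\tX$, select that phase. Otherwise select the sojourns of $X$ meeting the interval. There are at most $3+\log_2(t_m-t_{m+1})$ of these, because the indices $\ell$ of the sets $I_\ell$ visited after the first time are consecutive. Let $\cU$ consist of all the intervals selected at steps $m\ge0$.

Let $\cH_0$ be trivial. For $m\ge1$, let $\cH_m$ be generated by the gaps of $X$ down to $\tau(t_{m-1})$ and those of $\tX$ down to $\tilde\tau(t_{m-1})$. Each atom of $\cH_m$ prescribes finitely many initial gaps of each orbit. Given $\cH_m$, the orbits therefore continue as independent backward chains. They start from returns which are at least $t_m$, and one of these equals $t_m$. By \eqref{compare},
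\begin{equation}\label{hit}
\PP(t_m\text{ is a common return}\mid\cH_m)\ge\kappa,
\end{equation}
and the event in \eqref{hit} belongs to $\cH_{m+1}$. Summing over the possible right endpoints $t_m+d$ of the phase that starts at $t_{m+1}$, we get from \eqref{g}
\begin{equation}\label{overshoot}
\PP(t_m-t_{m+1}\ge\ell\mid\cH_m)\le C\sum_{d\ge0}\ \sum_{a\ge d+\ell}a^{-1-\beta}\le C\ell^{1-\beta}.
\end{equation}
Since $\beta>1$, the number of intervals selected at step $m$ has bounded conditional expectation given $\cH_m$.

Let $\nu_m$ be the number of common returns among $t_1,\ldots,t_{m-1}$. It is $\cH_m$-measurable. An interval $B$ selected at step $m$ lies in a phase starting at $t_{m+1}$, so it ends before each of these common returns. Thus $N(B,t)\ge\nu_m$. By \eqref{hit}, $\E\,\theta^{\nu_m}\le(1-\kappa(1-\theta))^{m-1}$ for $m\ge1$. Summing over $m$ proves the lemma.
\end{proof}

The two lemmas and \eqref{slope} give
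\begin{equation}\label{difference}
\E_{s,z}Z-\E_{\tilde s,\tilde z}Z\le\E\Big(\sum_{j\ge t}c_j|X_j-\tX_j|+C\sum_{B\in\cU}\theta^{N(B,t)}c(B)\Big).
\end{equation}
Here we used that $c_j$ is a function of $X$, and that $N(j,t)\ge N(B,t)$ for $j\in B$.

\subsection{A Hardy inequality and the increments}

We do not compare all pairs of gaps in \eqref{Vk}. A long gap is only compared with a gap half as long, and the gap $1$ is compared with all the others. This is what allows sojourns, rather than whole phases, to appear in Theorem \ref{main}.

\begin{lemma}\label{hardy}
Let $f:\N\to\R$ be bounded, $g_a=g_a(z)$ and $\bar f=\sum g_af(a)$. For $a\ge2$ put $\Delta(a)=(f(a)-f(\lfloor a/2\rfloor))_+$. Then, for moderate $\Phi$,
\[
\sum_{a\ge1}g_a\Phi(|f(a)-\bar f|)\le C\sum_{a\ge2}g_a\Big[\Phi(\Delta(a))+\Phi\big((f(1)-f(a))_+\big)\Big].
\]
\end{lemma}

\begin{proof}
By convexity and doubling, we may replace $\bar f$ by $f(1)$ on the left. It remains to treat $(f(a)-f(1))_+$. With $\Delta(0)=\Delta(1)=0$, this is at most $\sum_{i\ge0}\Delta(\lfloor a/2^i\rfloor)$.

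Doubling gives $r$ such that $\Phi(Ls)\le CL^r\Phi(s)$ for $L\ge1$. Jensen's inequality with the weights $1/((i+1)(i+2))$ then yields
\[
\Phi\big((f(a)-f(1))_+\big)\le C\sum_{i\ge0}(i+2)^{2r}\,\Phi\big(\Delta(\lfloor a/2^i\rfloor)\big).
\]
For $m\ge2$, \eqref{g} gives $\sum_{a:\lfloor a/2^i\rfloor=m}g_a\le C2^{-i\beta}g_m$. Since $\sum_i(i+2)^{2r}2^{-i\beta}<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $k\ge1$ and $z\in Y$, and let $f$ be as in \eqref{Vk}. It is bounded, being constant for $a>k$. We estimate $f(a)-f(b)$ in two cases:
\[
\text{(I)}\quad a\ge2,\ b=\lfloor a/2\rfloor;\qquad\qquad\text{(II)}\quad a=1,\ b\ge2.
\]
Use \eqref{difference} with $X\sim\PP_{k-a,\psi_az}$ and $\tX\sim\PP_{k-b,\psi_bz}$, so that $t=k-\max(a,b)$. The two orbits agree at all times $j>k-\min(a,b)$.

In case (I), the first sum in \eqref{difference} is at most $c([k-a,k-b])$. This interval consists of the return $k-a$ and of times at which $X$ visits $I_i$ with $b\le i\le2b$. So it is covered by at most three sojourns of $X$. In case (II), the first sum is at most $c([k-b,k))$, and this interval is a phase of $\tX$.

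In both cases, add these at most three intervals to $\cU$, obtaining a family $\cU'$. Then
\[
f(a)-f(b)\le C\,\E\sum_{B\in\cU'}\theta^{N(B,t)}c(B),\qquad \E\sum_{B\in\cU'}\theta^{N(B,t)}\le C .
\]
Apply Jensen's inequality to the measure of bounded mass $\E\sum_{B\in\cU'}\theta^{N(B,t)}(\cdot)$, and use doubling. We obtain
\begin{equation}\label{jensen}
\Phi\big((f(a)-f(b))_+\big)\le C\,\E\sum_{B\in\cU'}\theta^{N(B,t)}\Phi(c(B)).
\end{equation}
All intervals of $\cU'$ end before $k$. One of the orbits has no return in $(t,k)$, so $N(B,k)\le N(B,t)+1$.

In case (II), the sum in \eqref{jensen} is thus at most $W_k/\theta$. Multiply by $g_b(z)$, sum over $b$, and use \eqref{onestep} and $g_1(z)\ge c$. This gives
\begin{equation}\label{caseII}
\sum_{b\ge2}g_b(z)\,\Phi\big((f(1)-f(b))_+\big)\le C\,(\E_{k,z}\otimes\E_{k,z})W_k .
\end{equation}

In case (I), enlarge the sum in \eqref{jensen} to all sojourns of $X$ before $k$ and all phases of $\tX$ before $k-b$. Call the result $W'$. It depends on $\tX$ only through its gaps before $k-b$. Now give $\tX$ the law $\PP_{k,z}$ instead. By \eqref{compare}, the time $k-b$ is a return of $\tX$ with probability at least $\kappa$. Given this event, the law of the earlier gaps is at least $C^{-1}P_{\psi_bz}$. On this event $W'\le W_k/\theta$, because $X$ still has no return in $(t,k)$. Therefore
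\[
\Phi(\Delta(a))\le C\,(\E_{k-a,\psi_az}\otimes\E_{k,z})W_k ,
\]
and \eqref{onestep} gives
\begin{equation}\label{caseI}
\sum_{a\ge2}g_a(z)\,\Phi(\Delta(a))\le C\,(\E_{k,z}\otimes\E_{k,z})W_k .
\end{equation}

By Lemma \ref{hardy}, \eqref{caseII} and \eqref{caseI}, on $\{X_k=z\}$ we have
\[
\E(\Phi(|V_k|)\mid\cG_{k+1})\le C\,(\E_{k,z}\otimes\E_{k,z})W_k.
\]
Finally, $W_k$ depends on $\tX$ only through its gaps before $k$. By \eqref{compare}, at the cost of a constant, we may give $\tX$ its stationary law conditioned on $\{\tX_k\in Y\}$. This event has probability $\mu(Y)>0$, and the proposition follows.
\end{proof}

\subsection{End of the proof}

Fix $B\in\cB$. As $k$ runs through the common returns after $B$, the number $N(B,k)$ takes the values $0,1,2,\ldots$ in turn. Hence, for every pair of orbits,
\begin{equation}\label{pathwise}
\sum_k\one_{\{X_k\in Y,\,\tX_k\in Y\}}W_k\le\frac1{1-\theta}\sum_{B\in\cB}\Phi(c(B)).
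\end{equation}
With Proposition \ref{key}, this gives
\begin{equation}\label{sum}
\sum_k\E\,\Phi(|V_k|)\le C\,\E\sum_{B\in\cB}\Phi(c(B)).
\end{equation}

Take $\Phi(s)=s^2$. By orthogonality, $\Var Z\le C\,\E Q$, where $Q=\sum_{B\in\cB}c(B)^2$. Averaging over $\tX$ and using \eqref{samephase}, we see that its phases contribute at most $C\sum_{i,j}\gamma_{|i-j|}c_ic_j$. This proves \eqref{mainineq}.

For a sojourn $B$ of $X$, the Cauchy--Schwarz inequality and \eqref{length} give $c(B)^2\le C\sum_{j\in B}X_j^{-\alpha}c_j^2$. If $\alpha<1/2$, then $\gamma$ is summable, so $\sum_{i,j}\gamma_{|i-j|}c_ic_j\le C\sum_jc_j^2$. This proves \eqref{poincare}.

For Theorem \ref{moments} we use two classical inequalities, valid for moderate $\Psi$. We apply them to finitely many $k$, read in decreasing order, and then use Fatou's lemma. The first is \cite[Theorem 21.1]{Bur}, which gives
\[
\E\,\Psi\Big(\big(\textstyle\sum_kV_k\big)^2\Big)\le C\,\E\,\Psi\Big(\sum_k\E(V_k^2|\cG_{k+1})\Big)+C\sum_k\E\,\Psi(V_k^2).
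\]
The second is \cite[Theorem 3.2]{BDG}: for arbitrary nonnegative random variables $\xi_k$,
\[
\E\,\Psi\Big(\sum_k\E(\xi_k|\cG_{k+1})\Big)\le C\,\E\,\Psi\Big(\sum_k\xi_k\Big).
\]
Combine the second inequality with Proposition \ref{key} and \eqref{pathwise} for $\Phi(s)=s^2$. This bounds the first term on the right of Burkholder's inequality by $C\,\E\Psi(Q)$. The other term is bounded by \eqref{sum} for $\Phi(s)=\Psi(s^2)$, since $\sum_B\Psi(c(B)^2)\le\Psi(Q)$. This proves \eqref{bdg}.

For $1\le q\le2$, combine \eqref{sum} for $\Phi(s)=s^q$ with the inequality $\E|\sum V_k|^q\le2\sum\E|V_k|^q$ of \cite{vBE}.\qed

\section{Proof of Theorem \ref{exact}}\label{proofexact}

Here $v_1(x)=(1+x)/2$. Given $X_{j+1}=x$, the point $X_j$ equals $v_1(x)$ with probability
\[
p(x)=\frac{h(v_1x)}{2h(x)},
\]
and equals $v_0(x)$ otherwise. We show that this chain is monotone, using an invariant cone in the spirit of \cite{LSV}. Monotone chains were used for concentration in \cite{CR}. The monotonicity of $p$ also appears, in differential form, in \cite{ML}, where it serves to study memory loss in infinite measure.

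\begin{lemma}\label{logconvex}
On $(0,1)$, the function $\log h$ is convex and nonincreasing, and $p$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $\cC$ be the set of positive, nonincreasing, log-convex functions. It is stable under sums and products. It is also stable under composition on the right with an increasing concave map, such as $v_0$ or $v_1$. We have
\[
\log v_0'=-\log\big(1+(1+\alpha)(2v_0)^\alpha\big).
\]
This is a convex decreasing function of the increasing concave function $v_0^\alpha$, so $v_0'\in\cC$. Hence the transfer operator
\[
\mathcal Lu=v_0'\cdot u\circ v_0+\tfrac12\,u\circ v_1
\]
preserves $\cC$, and $\mathcal L^k1\in\cC$ for all $k$. By exactness, $\mathcal L^k1\to h$ in $L^1$. These functions are monotone and $h$ is continuous, so the convergence is pointwise on $(0,1)$. Thus $h\in\cC$.

For $x<x'$, the interval $[v_1x,v_1x']$ is shorter than $[x,x']$ and starts further to the right. So the convex nonincreasing function $\log h$ drops by no more on the former than on the latter. This says that $p(x)\le p(x')$.
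\end{proof}

Let $U_0,\ldots,U_{n-2}$ be independent uniform variables on $[0,1]$, independent of $X_{n-1}\sim\mu$. We can realize the orbit by setting $X_j=v_1(X_{j+1})$ if $U_j>1-p(X_{j+1})$, and $X_j=v_0(X_{j+1})$ otherwise. The branches are increasing, $v_0\le1/2\le v_1$, and $p$ is nondecreasing. So each $X_j$ is a nondecreasing function of the independent variables $U_0,\ldots,U_{n-2},X_{n-1}$. Nondecreasing functions of independent variables are associated \cite{EPW}, which proves the first assertion.

We now use Newman's argument \cite{New}. Put $S(z)=\sum_j\phi_j(z_j)$. The assumption on $K$ shows that $\hK\in L^2(\mu)$, and that both $S+K$ and $S-K$ are nondecreasing in each variable. Therefore
\[
\Var\hat S-\Var\hK=\Cov(\hat S+\hK,\hat S-\hK)\ge0,
\]
which is \eqref{extremal}.

By association, $\Cov_{\rm id}(m)\ge0$ for all $m$. Taking $\phi_j(z)=L_jz$ with $L_j=\Lip_j(K)$, we get
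\[
\Var\hK\le\sum_{i,j}L_iL_j\Cov_{\rm id}(|i-j|)\le\sigma^2\sum_jL_j^2 .
\]
For $K=\sum_jz_j$, the ratio $\Var\hK/n$ tends to $\sigma^2$. So $\sigma^2$ is the best constant. It is finite for $\alpha<1/2$ by \eqref{poincare}. It is infinite for $\alpha\ge1/2$ by \eqref{big} below.\qed

\section{Lower bounds}\label{lower}

Put $\eta=\frac12\int x\,d\mu$. For $\ell\le n$, consider the blocks $J_b=[3b\ell,3b\ell+\ell)$, $b\ge0$, which are contained in $[0,n)$. Their number is $\asymp n/\ell$. Define
\[
K_{\ell,n}(z)=\ell^{-1/2}\max_b\Big(\eta\ell-\sum_{j\in J_b}z_j\Big)_+ .
\]
This function is convex and $1$-Lipschitz, and $0\le\hK_{\ell,n}\le\eta\sqrt\ell$.

\begin{lemma}\label{example}
We have $\mu(\hK_{\ell,n}>0)\le Cn\ell^{-\beta}$. There is $C_1$ such that, for $C_1n^\alpha\le\ell\le n$,
\[
\mu\Big(\hK_{\ell,n}-\textstyle\int\hK_{\ell,n}\,d\mu\ge\eta\sqrt\ell/4\Big)\ge c\,n\ell^{-\beta}.
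\]
\end{lemma}

\begin{proof}
Apply the tail bound of Theorem \ref{convex} to $\ell^{-1/2}\sum_{j<\ell}z_j$, a function of $\ell$ variables. It gives $\mu(\sum_{j<\ell}T^jx<\eta\ell)\le C\ell^{1-\beta}$. A union bound over the blocks proves the first claim.

Take $C_1$ so large that $\mu(\hK_{\ell,n}>0)\le1/4$. Then $\int\hK_{\ell,n}\,d\mu\le\eta\sqrt\ell/4$. Let
\[
E_b=\Big\{X_{3b\ell}\in\bigcup_{2\ell\le i<3\ell}I_i\Big\},\qquad\text{so that }\PP(E_b)\asymp\ell^{1-\beta}.
\]
On $E_b$ we have $X_j\le C\ell^{-\beta}\le\eta/2$ for $j\in J_b$, if $C_1$ is large. Hence $\hK_{\ell,n}\ge\eta\sqrt\ell/2$ there.

For $b<b'$, the event $E_b$ forces $\tau(3b'\ell)>3b\ell$. If $s>3b\ell$ is a return, then $E_b$ depends only on the gaps before $s$. So \eqref{compare} gives $\PP_{s,z}(E_b)\le C\,\PP(E_b)$. Conditioning on $\cG_{3b'\ell}$, we obtain $\PP(E_b\cap E_{b'})\le C\,\PP(E_b)\PP(E_{b'})$. With $m=\sum_b\PP(E_b)\asymp n\ell^{-\beta}\le1$, the second moment method gives
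\[
\PP\Big(\bigcup_bE_b\Big)\ge\frac{m^2}{m+Cm^2}\ge c\,n\ell^{-\beta}.\qedhere
\]
\end{proof}

Taking $\ell=\lceil C_1n^\alpha\rceil$ gives $\Var\hK_{\ell,n}\ge cn^\alpha$ for large $n$. Taking $\ell=\lceil16t^2/\eta^2\rceil$ gives the lower bound $cnt^{-2/\alpha}$ for the tail. This completes the proof of Theorem \ref{convex}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Let $K=K_{\ell,\ell}$ with $\ell$ large. By Lemma \ref{example}, $\Var\hK\ge c\ell^{2-\beta}$. The functions $c_j=\ell^{-1/2}\one_{\{\hK>0\}}$ are slopes of $K$. For each $\varepsilon>0$ we have $w(x)\le\varepsilon x^{-\alpha}+C_\varepsilon$. Therefore
\begin{align*}
\sum_j\int w(T^jx)\,c_j^2\,d\mu&\le(\varepsilon\ell+C_\varepsilon)\,\mu(\hK>0)+\varepsilon\int_{\{x^{-\alpha}>\ell\}}x^{-\alpha}\,d\mu\\
&\le C\varepsilon\,\ell^{2-\beta}+CC_\varepsilon\,\ell^{1-\beta}.
\end{align*}
Thus the weighted sum is $o(\ell^{2-\beta})$.

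(b) Let $K=\sum_j(z_j-1/2)_+$, with slopes $c_j=\one_Y(T^jx)$. Both the weighted sum and the sum over sojourns are $O(n)$. Since $\sum_m\gamma_m=\infty$, \eqref{gouezel} gives
\begin{equation}\label{big}
\Var\hK\asymp n\sum_{m<n}\gamma_m\quad\text{for large }n,\qquad\text{so }\ \Var\hK/n\to\infty .
\end{equation}
Both claims follow.

(c) If $\sum_jc_j^2\le1$, the second term of \eqref{mainineq} is at most $2\sum_{m<n}\gamma_m$. This is $o(n^\alpha)$, because $2-1/\alpha<\alpha$. But we have just found such observables with variance at least $cn^\alpha$.
\end{proof}

\appendix
\section{Appendix}

We prove the regeneration property used in Lemma \ref{coupling}. The construction is that of \cite{KKM}, applied here to backward itineraries. Fix $z_*\in Y$ and put $P_*=P_{z_*}$.

\begin{lemma}\label{marks}
There is $\delta>0$ with the following property. Let $z\in Y$, let $(a_i)_{i\ge1}$ have law $P_z$, and let $(U_i)_{i\ge1}$ be independent uniform variables on $[0,1]$, independent of $(a_i)$. One can define marks $e_i\in\{0,1\}$, $i\ge1$, such that:
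\begin{enumerate}
\item[(i)] $e_i=1$ whenever $U_i\le\delta$;
\item[(ii)] given $a_1,\ldots,a_i$ and $e_1,\ldots,e_i$ with $e_i=1$, the sequence $(a_{i+1},a_{i+2},\ldots)$ has law $P_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC_R$ be the set of positive probability densities $\rho$ with respect to $P_*$ such that
\[
|\log\rho(\omega)-\log\rho(\omega')|\le R\lambda^m
\]
whenever $\omega$ and $\omega'$ share their first $m\ge0$ terms. Such densities lie between $e^{-R}$ and $e^R$. By \eqref{density}, there is $R_0>0$ with $dP_z/dP_*\in\cC_{R_0}$ for all $z$. Put $R=2R_0/(1-\lambda)$ and $R'=\lambda R+R_0<R$. Choose $\xi\in(0,e^{-R'})$ so that $R'/(1-\xi e^{R'})\le R$.

Suppose that, given $a_1,\ldots,a_{i-1}$ and $e_1,\ldots,e_{i-1}$, the sequence $(a_i,a_{i+1},\ldots)$ has a density $\rho\in\cC_R$. This holds for $i=1$. Given also $a_i=a$, the sequence $\omega=(a_{i+1},a_{i+2},\ldots)$ has a density $\rho'$ proportional to
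\[
\rho(a,\omega)\,\frac{dP_{\psi_az_*}}{dP_*}(\omega).
\]
So $\rho'\in\cC_{R'}$. Set $e_i=1$ if and only if $U_i\le\xi/\rho'(\omega)$. Then (i) holds with $\delta=\xi e^{-R'}$.

Given $e_i=1$, the density of $\omega$ is $1$, which is (ii). Given $e_i=0$, it is $(\rho'-\xi)/(1-\xi)$. This belongs to $\cC_R$, because $u\mapsto\log(e^u-\xi)$ has derivative at most $1/(1-\xi e^{R'})$ on $[-R',\infty)$. In both cases the induction continues.
\end{proof}

\end{document}
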